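# Integral points on complete intersections with reducible boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count integral points of bounded log anticanonical height on smooth complete intersections of large dimension over arbitrary number fields, with respect to a strict normal crossings divisor with any number of components. We also treat blow-ups along the strata of such a divisor. This proves the asymptotic formula predicted by Wilsch and Santens for a class of pairs in which every finite simplicial complex occurs, up to barycentric subdivision, as a Clemens complex. The proof combines universal torsors with an adelic form of the circle method. The required dimension does not depend on the number field.

## 1. Introduction

Manin's conjecture has an analogue for integral points on the complement of a divisor $D$. Building on work of Chambert-Loir and Tschinkel [CLT10], Wilsch [Wil24] and Santens [San23] have given it a precise form. Both the power of the logarithm and the leading constant depend on the way in which the components of $D$ meet over the archimedean completions of the ground field.

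The evidence comes mainly from varieties with a large group action [CLT12, TBT13, San23] and from del Pezzo surfaces (see [DW24], for example). For rational points, a third source of evidence is provided by complete intersections in many variables, through the theorems of Birch [Bir62], Skinner [Ski97], Browning and Heath-Brown [BHB17], and Frei and Madritsch [FM17]. These theorems count the solutions of a fixed system in a box, which covers integral points over $\mathbb Q$ with respect to a hyperplane at infinity. For a general boundary over a number field, each component of $D$ contributes an equation whose right-hand side runs through infinitely many units. We are not aware of an earlier asymptotic formula in this situation.

We treat every strict normal crossings divisor with geometrically irreducible components, provided that the dimension is large in terms of the degrees. We make no attempt to obtain explicit error terms.

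### 1.1. The counting results

Let $K$ be a number field, and let $Y\subset\mathbb P^{n-1}_K$ be a smooth complete intersection defined by forms $F_1,\dots,F_R$, with $R\ge0$. Let $G_1,\dots,G_r$, with $r\ge1$, be forms of degrees $d_1,\dots,d_r$ that cut out smooth divisors $C_1,\dots,C_r$ on $Y$ such that $C=\sum C_j$ has strict normal crossings. Put $m=R+r$, and let $d$ be the largest degree of these $m$ forms. We assume throughout that
$$n>2^d(d+1)!\,m^2+m.\tag{1.1}$$

Let $\pi\colon X\to Y$ be a possibly empty sequence of blow-ups, each centered in a nonempty intersection of at least two components of the total transform of $C$. Let $(A_i)_{i\in I}$ be the components of $\pi^{-1}(C)$. Choose a subset $J\subset I$, and put
$$D=\sum_{i\in J}A_i,\qquad U=X\setminus D,\qquad L=-K_X-D.$$
Fix a separated flat model $\mathcal U$ of $U$ of finite type over $\mathcal O_K$, and the height $H$ attached to an adelic metric on $L$. For an open subset $V\subset U$, let
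$$N_V(B)=|\{P\in\mathcal U(\mathcal O_K)\cap V(K):H(P)\le B\}|.$$

For $\sigma\subset J$, write $Z_\sigma=\bigcap_{i\in\sigma}A_i$ and $U_\sigma=X\setminus\bigcup_{i\in J\setminus\sigma}A_i$. The faces of the *Clemens complex* at a place $v\mid\infty$ are the sets $\sigma$ with $Z_\sigma(K_v)\ne\emptyset$. A *maximal face* is a tuple $\boldsymbol\sigma=(\sigma_v)_{v\mid\infty}$ in which each $\sigma_v$ is maximal under inclusion among the faces at $v$. Following [Wil24], we call it *obstructed* if some nonconstant rational function is regular on every $U_{\sigma_v}$. Put
$$b_{\boldsymbol\sigma}=\operatorname{rk}\operatorname{Pic}X-|J|+\sum_{v\mid\infty}|\sigma_v|,$$
and let $b$ be the largest value of $b_{\boldsymbol\sigma}$ on the unobstructed maximal faces.

Our first result concerns the complete intersection itself.

**Theorem 1.1.** *Let $X=Y$ and $D=C$. A maximal face is unobstructed if and only if $\bigcup_v\sigma_v=J$. If there is no such face, then $\mathcal U(\mathcal O_K)$ is finite. Otherwise, the following hold.*

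1. *For every continuous compactly supported function $g$ on $\mathbb R_{>0}$, there is an almost periodic function $c_g$ such that*
$$\sum_{P\in\mathcal U(\mathcal O_K)}g(H(P)/B)=(c_g(\log B)+o(1))\,B(\log B)^{b-1}.$$
2. *If $Z_J(K_v)\ne\emptyset$ for some $v\mid\infty$, in particular if $K$ is not totally real, there is a constant $c\ge0$ such that*
$$N_U(B)=(c+o(1))\,B(\log B)^{b-1}.$$
3. *If $Z_J(K_v)\ne\emptyset$ for all $v\mid\infty$, then $b=1+r\operatorname{rk}\mathcal O_K^\times$. In this case, $c>0$ as soon as the gradients of the $m$ forms are linearly independent at some integral point.*

The leading terms are given in (5.3) and (5.4). Over totally real fields, $c_g$ need not be constant; see Section 5.5.

For $r\ge2$, the variety $U$ in Theorem 1.1 carries nonconstant units. The expected formula is designed for the case in which there are none and $\operatorname{Pic}U$ is torsion-free. In our setting, this means that
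$$\text{the classes }[A_i],\ i\in J,\text{ form part of a basis of }\operatorname{Pic}X.\tag{1.2}$$

**Theorem 1.2.** *Assume (1.2). If all maximal faces are obstructed, then $\mathcal U(\mathcal O_K)$ is not Zariski dense. Otherwise, for every sufficiently small nonempty open subset $V\subset U$, we have*
$$N_V(B)=(c_\infty c_{\mathrm{fin}}+o(1))\,B(\log B)^{b-1},$$
*with the predicted constants (1.3). Their product is positive if and only if $\mathcal U(\mathcal O_{\mathfrak p})\ne\emptyset$ for all primes $\mathfrak p$.*

For a log Fano example, take $r\ge4$ and $d_2=d_1+1$, blow up $C_1\cap\dots\cap C_r$, and let $D$ consist of the strict transforms of $C_1$ and $C_2$.

For complicated boundaries, blow up all strata of $C$ of codimension at least two, in order of increasing dimension. Given a simplicial complex $\Gamma$ on $\{2,\dots,r\}$, let $D$ consist of the exceptional divisors attached to the sets $\{1\}\cup\gamma$ with $\emptyset\ne\gamma\in\Gamma$. Then (1.2) holds, no face is obstructed, and the Clemens complex at a complex place is the barycentric subdivision of $\Gamma$.

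### 1.2. The predicted constant

We recall the prediction of [Wil24, §2.5] and [San23], in the normalization of [BDOW26, §1.2]. Assume (1.2).

The metric on $L$ defines Tamagawa measures $\tau_v$ on $U(K_v)$. Let $\sigma$ be a maximal face at $v\mid\infty$. Near a point of $Z_\sigma(K_v)$, choose coordinates $((z_i)_{i\in\sigma},z')$ such that $z_i$ defines $A_i$. Then $\tau_v=\varrho(z)\prod_{i\in\sigma}|z_i|_v^{-1}\,dz$ with $\varrho$ continuous. The *residue measure* $\tau_{\sigma,v}$ on $Z_\sigma(K_v)$ is $c_v^{|\sigma|}\varrho(0,z')\,dz'$, where $c_v=2$ for real $v$ and $c_v=2\pi$ for complex $v$ [CLT10].

Let $\operatorname{Pic}(U;\boldsymbol\sigma)$ be the fiber product of the groups $\operatorname{Pic}U_{\sigma_v}$ over $\operatorname{Pic}U$. Its effective cone is generated by the diagonal images of the prime divisors that meet $U$, and by the classes $[A_i]$, $i\in\sigma_v$, placed in the single component $v$. Let $\alpha_{\boldsymbol\sigma}$ be the volume of the slice $L=1$ of the dual cone, for the quotient by $dL$ of the Lebesgue measure normalized by the dual lattice. Then
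$$\begin{aligned}
c_\infty&=|\Delta_K|^{-\dim X/2}\sum_{\boldsymbol\sigma}\alpha_{\boldsymbol\sigma}\prod_{v\mid\infty}\tau_{\sigma_v,v}(Z_{\sigma_v}(K_v)),\\
c_{\mathrm{fin}}&=\rho_K^{\operatorname{rk}\operatorname{Pic}U}\prod_{\mathfrak p}\Big(1-\frac1{\mathfrak N\mathfrak p}\Big)^{\operatorname{rk}\operatorname{Pic}U}\tau_{\mathfrak p}(\mathcal U(\mathcal O_{\mathfrak p})),
\end{aligned}\tag{1.3}$$
where the sum runs over the unobstructed maximal faces with $b_{\boldsymbol\sigma}=b$.

### 1.3. Outline of the proof

In Section 2, we write the contribution of a maximal face as an integral over the idele classes of the Néron–Severi torus. Section 3 describes the polytope on which this integral is concentrated. In Section 4, we prove a version of the circle method that is uniform in the right-hand sides of the equations. In Section 5, we sum over the remaining torsor variables. Those that do not belong to the boundary give Riemann sums, while the boundary variables give a function on an idele class group, which we average over the polytope.

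The use of universal torsors and their measures goes back to Salberger [Sal98] and Peyre [Pey01]. Section 4 follows the arguments of [Bir62, Ski97, BHB17, FM17], in the adelic language of Igusa [Igu78] and Lachaud [Lac82].

### 1.4. Notation and conventions

Let $\nu=[K:\mathbb Q]$, let $\Delta_K$ and $\mathfrak d$ be the discriminant and the different of $K$, and let $\rho_K$ be the residue of $\zeta_K$ at $1$. Absolute values are normalized so that the product formula holds. On $K_v$, we use the Lebesgue measure, twice the Lebesgue measure, or the measure giving $\mathcal O_{\mathfrak p}$ volume $1$, for $v$ real, complex, or finite, respectively. On the adeles $\mathbf A$, we use $|\Delta_K|^{-1/2}$ times the product measure. Let $\psi$ be the standard character of $\mathbf A/K$.

On $K_v^\times$, we use $d^\times t=dt/|t|_v$ if $v\mid\infty$, and otherwise we give $\mathcal O_{\mathfrak p}^\times$ volume $1$. For a split torus $T$, put $[T]=T(\mathbf A)/T(K)$, and let $[T]^1$ be its maximal compact subgroup. The volume of $[\mathbb G_{\mathrm m}]^1$ is $\rho_K|\Delta_K|^{1/2}$.

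We use two standard consequences of Poisson summation and the compactness of $[\mathbb G_{\mathrm m}]^1$. For a compact set $\Omega\subset\mathbf A$ and all ideles $\lambda$,
$$|K^\times\cap\lambda\Omega|\ll|\lambda|.\tag{1.4}$$
For $\phi\in C_c(\mathbf A^k)$ and ideles $\lambda_i$ with $\min|\lambda_i|\to\infty$,
$$|\lambda_1\cdots\lambda_k|^{-1}\sum_{y\in K^k}\phi(y_1/\lambda_1,\dots,y_k/\lambda_k)\longrightarrow\int\phi.\tag{1.5}$$
The limit is the same if the sum is restricted to $(K^\times)^k$. A *compact family* of functions is one that is relatively compact for the supremum norm and supported in a fixed compact set. The convergence in (1.5) is uniform on compact families.

## 2. Lifting to a universal torsor

### 2.1. The torsor

Write $f=(F_1,\dots,F_R,G_1,\dots,G_r)$. We may assume that these forms have integral coefficients. Let $e_1,\dots,e_m$ be their degrees, and put $a=n-\sum e_j$, so that $a\ge2$. Since the forms are a regular sequence, $f\colon\mathbb A^n\to\mathbb A^m$ is flat.

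Let $\ell$ be the pullback to $X$ of the hyperplane class. By the Lefschetz theorem, $\ell$ and the exceptional divisors form a basis of $\operatorname{Pic}X$. Blowing up a stratum preserves the log canonical class, so
$$L=a\ell+\sum_{i\notin J}[A_i].\tag{2.1}$$

Let $\mu\colon\mathbb A^I\to\mathbb A^r$ be the monomial map in whose $j$th component the exponent of $y_i$ is the multiplicity of $A_i$ in $\pi^*C_j$. Put
$$\overline{\mathcal T}=\{(x,y)\in\mathbb A^n\times\mathbb A^I:f(x)=(0,\mu(y))\}.$$
The split torus
$$T=\{(t_0,(t_i)_{i\in I}):t_0^{d_j}=\mu_j((t_i)_i)\text{ for }1\le j\le r\}$$
acts on it by $(x,y)\mapsto(t_0x,(t_iy_i)_i)$. We identify its character group with $\operatorname{Pic}X$ via $t_0\mapsto\ell$ and $t_i\mapsto[A_i]$. Thus $t^L=t_0^a\prod_{i\notin J}t_i$. We write $t_J=(t_i)_{i\in J}$, and $y=(y',u)$ with $u=(y_i)_{i\in J}$.

**Lemma 2.1.** *There is a union $Z\subset\mathbb A^I$ of coordinate subspaces of codimension at least two such that $\mathcal T=\{(x,y)\in\overline{\mathcal T}:x\ne0,\ y\notin Z\}$ is a universal torsor over $X$, on which $y_i$ defines the preimage of $A_i$. The effective cone of $X$ is generated by $\ell$ and the $[A_i]$.*

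*Proof.* Perform the corresponding blow-ups of $\mathbb A^r$ along strata of the coordinate hyperplanes. The result is a smooth toric variety $W$, which is the quotient of an open set $\mathbb A^I\setminus Z$ by the kernel of $\mu$ on $\mathbb G_{\mathrm m}^I$ [Cox95]. Let $\hat Y$ be the punctured cone over $Y$. The map $G\colon\hat Y\to\mathbb A^r$ is flat, and blow-ups commute with flat base change. Hence $\hat Y\times_{\mathbb A^r}W=\hat Y\times_YX$, which gives the first assertion.

The scheme $\overline{\mathcal T}$ is flat over $\mathbb A^I$, with fibers of dimension $n-m$. It is therefore a complete intersection in which the complement of $\mathcal T$ has codimension at least two. Thus every regular function on $\mathcal T$ is a polynomial in $x$ and $y$, and the second assertion follows. ∎

### 2.2. Heights and measures

The logarithmic form
$$\omega=\frac{dx\wedge dy}{dF\wedge d(G-\mu)}\prod_{i\in J}y_i^{-1}$$
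on $\mathcal T$ has weight $L$. Contracting it with the invariant vector fields of $T$ attaches a generator of the fiber of $\omega_X(D)$ to each point $z\in\mathcal T$. Let $h_v(z)$ be its norm for the metric dual to that of $L$. Then $h_v(tz)=|t^L|_vh_v(z)$, and $H(P)=\prod_vh_v(z)$ for $z\in\mathcal T(K)$ above $P$. By definition,
$$\tau_v\text{ is the quotient of }|\omega|_v/h_v\text{ by the measure }|dt/t|_v\text{ on }T(K_v).\tag{2.2}$$

### 2.3. Unfolding the count

Let $v\mid\infty$. The sets $U_\sigma(K_v)$, for the maximal faces $\sigma$ at $v$, cover $X(K_v)$. Choose a subordinate continuous partition of unity $(\theta_{\sigma,v})_\sigma$. By maximality, $\theta_{\sigma,v}=1$ on $Z_\sigma(K_v)$.

Fix a maximal face $\boldsymbol\sigma$. Put $\theta_v=\theta_{\sigma_v,v}$ for $v\mid\infty$, let $\theta_{\mathfrak p}$ be the indicator function of $\mathcal U(\mathcal O_{\mathfrak p})$, and put $\theta=\prod_v\theta_v$. In all that follows, finitely many of the sets $\mathcal U(\mathcal O_{\mathfrak p})$ may be replaced by other compact open subsets of $U(K_{\mathfrak p})$. With $V_0=X\setminus\pi^{-1}(C)$ and $0\le g\in C_c(\mathbb R_{>0})$, we study
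$$N_{\boldsymbol\sigma,g}(B)=\sum_{P\in V_0(K)}\theta(P)\,g(H(P)/B).$$

As the torsor is locally trivial, there are functions $0\le\phi_v\in C_c(\mathcal T(K_v))$, supported above the support of $\theta_v$, with
$$\int_{T(K_v)}\phi_v(t^{-1}z)\,d^\times t=\theta_v(P)\quad\text{for }z\text{ above }P.\tag{2.3}$$
Outside a finite set $S_0$ of places containing the archimedean ones, we take for $\phi_{\mathfrak p}$ the indicator function of the conditions
$$x,y'\text{ integral},\qquad u\in(\mathcal O_{\mathfrak p}^\times)^J,\qquad x\not\equiv0\pmod{\mathfrak p},\qquad(y\bmod\mathfrak p)\notin Z.\tag{2.4}$$
We enlarge $S_0$ so that $h_{\mathfrak p}=1$ on the support of $\phi_{\mathfrak p}$ for $\mathfrak p\notin S_0$. On the support of $\phi_v$, the coordinate $u_i$ is bounded away from zero unless $v\mid\infty$ and $i\in\sigma_v$.

For $v\in S_0$, extend $\phi_v$ by zero to $\overline{\mathcal T}(K_v)$, and then to a nonnegative function in $C_c(K_v^n\times K_v^I)$ that retains this last property. Extend $h_v$ from the original support to a positive continuous function. For $s>0$, put
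$$\phi=\prod_v\phi_v,\qquad h=\prod_{v\in S_0}h_v,\qquad\Phi_s=\phi\cdot g(sh).$$
Note that $\Phi_s=0$ unless $s\asymp1$. By Hilbert's Theorem 90 and (2.3),
$$N_{\boldsymbol\sigma,g}(B)=\int_{[T]}\ \sum_{u\in(K^\times)^J}\Sigma_s(t,u)\,d^\times t,\qquad s=|t^L|/B,\tag{2.5}$$
where
$$\Sigma_s(t,u)=\sum_{y'\in(K^\times)^{I\setminus J}}\ \sum_{\substack{x\in K^n\\f(x)=(0,\mu(y',u))}}\Phi_s\big(t^{-1}(x,y',u)\big).$$

## 3. Faces and their polytopes

### 3.1. Obstructed faces

The following observation is Wilsch's analytic obstruction [Wil24].

**Lemma 3.1.** *If $\boldsymbol\sigma$ is obstructed, the points $P\in U(K)$ with $\theta(P)\ne0$ are not Zariski dense. If $(X,D)=(Y,C)$, then $\boldsymbol\sigma$ is obstructed if and only if $\bigcup_v\sigma_v\ne J$, and in this case there are only finitely many such points.*

*Proof.* A function that is regular on every $U_{\sigma_v}$ is bounded on the support of each $\theta_v$, and integral there for almost all $v$. Its values at the points in question thus lie in a compact subset of $\mathbf A$, so they are finite in number.

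Now let $(X,D)=(Y,C)$. If $\bigcup_v\sigma_v=J$, such a function has no poles and is constant. If $j\notin\bigcup_v\sigma_v$, we apply the preceding argument to the functions $M(x)/G_j(x)$, for the monomials $M$ of degree $d_j$. Their values determine the point. ∎

### 3.2. Unobstructed faces

Let $E$ be the space of pairs $(\xi,w)$, where $\xi\in\operatorname{Hom}(\operatorname{Pic}X,\mathbb R)$ and $w=(w_{v,i})_{v\mid\infty,\,i\in\sigma_v}$ is a real vector. We regard $L$ as the linear form $\xi(L)$, and define $\partial\colon E\to\mathbb R^J$ by
$$\partial_i(\xi,w)=\sum_{v:\,i\in\sigma_v}w_{v,i}-\xi(A_i).$$
We refer to the linear forms $\xi(\ell)$, $\xi(A_i)$ for $i\notin J$, and $w_{v,i}$ as the *sizes*. Let $\mathcal P$ be the set on which $\partial=0$, $L=1$, and all sizes are nonnegative.

**Lemma 3.2.** *Let $\boldsymbol\sigma$ be unobstructed. Then $\partial$ is surjective, and $\mathcal P$ is a compact polytope of dimension $b_{\boldsymbol\sigma}-1$ that contains a point at which all sizes are positive. Under (1.2), its volume for the measure $d\xi\,dw/(dL\,d\partial)$ is $\alpha_{\boldsymbol\sigma}$.*

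*Proof.* Suppose that $\partial$ is not surjective, or that no point of its kernel has all sizes positive. By linear algebra in the first case and Gordan's theorem in the second, there is an identity
$$c_0\xi(\ell)+\sum_{i\notin J}c_i\xi(A_i)+\sum c_{v,i}w_{v,i}=\sum_{i\in J}k_i\partial_i$$
with integer coefficients, not all zero, of which those on the left are nonnegative. Then $k_i=c_{v,i}\ge0$ whenever $i\in\sigma_v$. If $A_0$ is the pullback of a general hyperplane section, the divisor
$$c_0A_0+\sum_{i\notin J}c_iA_i+\sum_{i\in J}k_iA_i$$
is therefore nonzero, principal, and effective on every $U_{\sigma_v}$. This contradicts our assumption.

By (2.1), $L$ is positive at a point with positive sizes, which gives the dimension of $\mathcal P$. On $\mathcal P$, we have $\xi(\ell)\le1/a$ and $\xi(A_i)\ge0$ for all $i\in I$. Each $A_i$ occurs in some $\pi^*C_j$, so $\xi(A_i)\le d/a$. Hence $\mathcal P$ is compact.

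Under (1.2), we have $\operatorname{Pic}X\cong\operatorname{Pic}U\oplus\mathbb Z^J$. It follows that $\operatorname{Pic}(U;\boldsymbol\sigma)$ is the quotient of $\operatorname{Pic}X\oplus\bigoplus_v\mathbb Z^{\sigma_v}$ by the elements $\partial_i$, so its dual is the lattice of integral points in $\ker\partial$. A point of $\ker\partial$ with $w\ge0$ is nonnegative on the boundary components. Thus the dual effective cone is defined by $w\ge0$ and $\xi\in\operatorname{Eff}(X)^\vee$, and Lemma 2.1 identifies its slice with $\mathcal P$. ∎

We write $\alpha_{\boldsymbol\sigma}$ for the volume of $\mathcal P$ also when (1.2) fails. For $(X,D)=(Y,C)$, the polytope is a product of $r$ simplices. If $j$ lies in exactly $s_j$ of the sets $\sigma_v$, then
$$\alpha_{\boldsymbol\sigma}=a^{-b_{\boldsymbol\sigma}}\prod_{j=1}^r\frac{d_j^{\,s_j-1}}{(s_j-1)!}.$$

## 4. Counting I: The circle method

For $z\in\mathbf A^m$ and an idele $\lambda$, write $\lambda^{-e}z=(\lambda^{-e_j}z_j)_j$. The following is a variant of the main result of [FM17]. We give a proof because we need uniformity in $z$.

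**Proposition 4.1.** *For $\varphi\in C_c(\mathbf A^n)$, the measure $f_*(\varphi\,dx)$ has a continuous density $\mathfrak S_\varphi$. As $|\lambda|\to\infty$,*
$$\sum_{\substack{x\in K^n\\f(x)=z}}\varphi(x/\lambda)=|\lambda|^a\big(\mathfrak S_\varphi(\lambda^{-e}z)+o(1)\big),\tag{4.1}$$
*uniformly for $z\in K^m$ and for $\varphi$ in a compact family. For $\varphi$ supported in a fixed compact set, we have $\mathfrak S_\varphi\ll\sup|\varphi|$, and the sum in (4.1) is $O(|\lambda|^a\sup|\varphi|)$ for all $\lambda$ and all $z\ne0$.*

### 4.1. Weyl's inequality

A *bounded family* is a set of Schwartz–Bruhat functions on $\mathbf A^n$ that are supported in a fixed compact set, are invariant under a fixed open subgroup of the finite adeles, and have uniformly bounded derivatives of each order. For a vector $\beta$ of adeles, put $\|\beta\|=\prod_v\max(1,\max_j|\beta_j|_v)$.

We need Davenport's shrinking lemma. Let $\Lambda$ be a symmetric real $k$-linear form on $\mathbb R^N$, with $k\ge2$. Let $\mathcal N(Z,\delta)$ count the tuples of $k-1$ integer vectors of norm less than $Z$ for which all coefficients of $\Lambda(x_1,\dots,x_{k-1},\cdot)$ are at distance less than $\delta$ from integers. Then
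$$\mathcal N(P,P^{-1})\ll_{N,k}(P/Z)^{N(k-1)}\mathcal N(Z,Z^{k-1}P^{-k})\qquad(1\le Z\le P).\tag{4.2}$$
This is [Dav05, Lemma 12.6], applied $k-1$ times as in [Bir62, §2].

**Lemma 4.2.** *Let $g_1,\dots,g_l$ be the forms of degree $k$ in $f$, and let $\varphi$ range over a bounded family. Let $\lambda$ be an idele, $1\le Q\ll|\lambda|$, $x_0\in\mathbf A^n$ and $\alpha\in\mathbf A^l$, and let $p\in\mathbf A[x]$ have degree less than $k$. Then either*
$$\sum_{x\in K^n}\varphi\Big(\frac{x-x_0}\lambda\Big)\psi\Big(\sum_i\alpha_ig_i(x)+p(x)\Big)\ll|\lambda|^nQ^{-(n-m)/2^{k-1}},$$
*or $\alpha\in K^l+\lambda^{-k}\beta$ for some $\beta$ with $\|\beta\|\ll Q^{mk}$.*

*Proof.* The statement is unaffected by multiplying $\lambda$ by an element of $K^\times$, or by an idele from a compact set. We may thus assume that $\lambda$ is the real number $P=|\lambda|^{1/\nu}$, placed at all archimedean places. After translating $x$ and splitting the sum into boundedly many residue classes, it suffices to treat a sum $S$ over $\mathcal O_K^n$, weighted by a smooth function of $x/P$. Modulo $K+\prod_{\mathfrak p}\mathcal O_{\mathfrak p}$, we may take each $\alpha_i$ in $K\otimes\mathbb R$.

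For $\mathbf x=(x_1,\dots,x_{k-1})$, let $\Gamma_{ij}(\mathbf x)$ be the coefficient of the $j$th variable in the corresponding $(k-1)$-fold difference of $g_i$. Let $\delta(\mathbf x)$ be the distance from $(\sum_i\alpha_i\Gamma_{ij}(\mathbf x))_j$ to $(\mathfrak d^{-1})^n$. Weyl differencing, followed by Poisson summation in the last variable, gives
$$|P^{-\nu n}S|^{2^{k-1}}\ll_AP^{-\nu n(k-1)}\sum_{|\mathbf x|\ll P}(1+P\delta(\mathbf x))^{-A}$$
for every $A>0$. Put $Z=Q^{1/\nu}$.

Let $k\ge2$. Cover $(K\otimes\mathbb R)^n/(\mathfrak d^{-1})^n$ by cubes of side $1/P$. Taking differences in $x_1$ shows that each cube receives $O(\mathcal N(P',1/P'))$ tuples $\mathbf x$. Here $P'$ is a large constant multiple of $P$, and $\mathcal N$ refers to the multilinear form attached to $\operatorname{Tr}\sum\alpha_ig_i$. By (4.2),
$$|P^{-\nu n}S|^{2^{k-1}}\ll Q^{-n(k-1)}\,\big|\{\mathbf x:|\mathbf x|<Z,\ \delta(\mathbf x)\ll Z^{k-1}P^{-k}\}\big|.$$

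Since $f=0$ is a smooth projective complete intersection, the cone on which the gradients of the $g_i$ are dependent meets it only in the origin. This cone therefore has dimension at most $m$. Intersecting with the diagonal shows that the locus $\operatorname{rk}(\Gamma_{ij}(\mathbf x))<l$ has codimension at least $n-m$, so it contains $O(Q^{n(k-1)-(n-m)})$ of our tuples.

Unless the first alternative holds, some tuple thus gives a nonzero $l\times l$ minor $q\in\mathcal O_K$. By Cramer's rule, $q\alpha=c+\gamma$ with $c\in(\mathfrak d^{-1})^l$, where all conjugates of $q$ and all components of $P^k\gamma$ are $O(Z^{l(k-1)})$. For $\beta=\lambda^k(\alpha-c/q)$, the product formula gives
$$\|\beta\|=\prod_v\max\big(|q|_v,\max_i|q\beta_i|_v\big)\ll Q^{l(k-1)}.$$

If $k=1$, the first alternative holds unless $\delta\le Z/P$. The matrix $(\Gamma_{ij})$ is then constant of rank $l$, and the same computation gives $\|\beta\|\ll Q$. ∎

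Fix a compactly supported Schwartz–Bruhat function $\varphi$, and put
$$S(\alpha)=\sum_{x\in K^n}\varphi(x/\lambda)\psi(\alpha\cdot f(x)),\qquad\gamma=\frac{n-m}{2^d\,d!\,m}.$$
By (1.1), we have $\gamma>(d+1)m$.

**Lemma 4.3.** *Let $1\le M\le|\lambda|$. Unless $\alpha\in K^m+\lambda^{-e}\beta$ for some $\beta$ with $\|\beta\|\le M$, we have $S(\alpha)\ll|\lambda|^nM^{-\gamma}$.*

*Proof.* Define $c_{d+1}=0$ and $c_k=k(c_{k+1}+m)$, so that $c_1=m\sum_{k\le d}k!\le2m\,d!$. We may assume that $M$ is large. Let $Q$ be a small constant multiple of $M^{1/(2m\,d!)}$, and suppose that $|S(\alpha)|$ exceeds a large constant times $|\lambda|^nQ^{-(n-m)/2^{d-1}}$. We show by descending induction on $k$ that the components of $\alpha$ of degree at least $k$ are congruent to $\lambda^{-e}\beta$ for some $\beta$ with $\|\beta\|\ll Q^{c_k}$. The case $k=1$ proves the lemma.

Let $\beta$ be given for the forms $f_{>k}$ of degree greater than $k$. Choose an idele $\kappa$ with $|\kappa|_v=\max(1,\max_j|\beta_j|_v)^{-1}$, and fix a compactly supported Schwartz–Bruhat function $\chi$ of integral $1$. The functions
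$$\varphi_{x_0}(y)=\chi(y)\,\varphi(x_0+\kappa y)\,\psi\big(\beta\cdot f_{>k}(x_0+\kappa y)\big)$$
vanish unless $x_0$ lies in a fixed compact set. They lie in a fixed bounded family, since $|\kappa|_v\le1$ and $|\kappa\beta_j|_v\le1$ for all $v$. Moreover,
$$S(\alpha)=|\kappa|^{-n}\int\sum_{x\in K^n}\varphi_{x_0}\Big(\frac{x-\lambda x_0}{\lambda\kappa}\Big)\psi\big(\alpha_{\le k}\cdot f_{\le k}(x)\big)\,dx_0.$$

As $|\lambda\kappa|\gg Q$, Lemma 4.2 applies to the inner sum, and its first alternative fails for some $x_0$. The components of degree $k$ are thus congruent to $(\lambda\kappa)^{-k}\beta'$ with $\|\beta'\|\ll Q^{mk}$. Finally, $\|(\beta,\kappa^{-k}\beta')\|\le\|\beta\|^k\|\beta'\|\ll Q^{c_k}$. ∎

### 4.2. The major arcs

*Proof of Proposition 4.1.* First let $\varphi$ be a Schwartz–Bruhat function, and put $\mathcal I(\beta)=\int\varphi(x)\psi(\beta\cdot f(x))\,dx$. For fixed $M$, the set $\|\beta\|\le M$ is compact. By (1.4), the map $\beta\mapsto\lambda^{-e}\beta$ embeds it into $\mathbf A^m/K^m$ when $|\lambda|$ is large. By (1.5), $|\lambda|^{-n}S(\lambda^{-e}\beta)$ tends to $\mathcal I(\beta)$ uniformly on this set. Lemma 4.3 therefore gives
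$$\mathcal I(\beta)\ll\|\beta\|^{-\gamma}.\tag{4.3}$$
The right-hand side is integrable because $\gamma>m+1$. By Fourier inversion,
$$\mathfrak S_\varphi(z)=\int\mathcal I(\beta)\psi(-\beta\cdot z)\,d\beta$$
is a continuous density of $f_*(\varphi\,dx)$.

The left-hand side of (4.1) equals $\int_{\mathbf A^m/K^m}S(\alpha)\psi(-\alpha\cdot z)\,d\alpha$. By Lemma 4.3, the complement of the image of $\|\beta\|\le M$ contributes
$$\ll|\lambda|^{n-\gamma}+|\lambda|^a\int_{\|\beta\|>M}\|\beta\|^{-\gamma}\,d\beta.$$
Since $\gamma>\sum e_j$, we obtain (4.1) by letting first $|\lambda|$ and then $M$ tend to infinity.

Both sides of (4.1) are positive linear functionals of $\varphi$. Comparison with a fixed smooth majorant gives the upper bounds for large $|\lambda|$, and all assertions extend to continuous $\varphi$ by uniform approximation. For $|\lambda|\ll1$ and $z\ne0$, the sum has $O(1)$ terms, and it has none if $|\lambda|$ is small, by (1.4). ∎

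Applied to product functions, (4.3) shows that the local factors $\mathcal I_v$ of $\mathcal I$ are integrable. Hence the local pushforward measures have continuous densities $\mathfrak S_{\varphi_v}$ as well, and
$$\mathfrak S_\varphi=|\Delta_K|^{-(n-m)/2}\prod_v\mathfrak S_{\varphi_v}\quad\text{for }\varphi=\prod_v\varphi_v.\tag{4.4}$$
For almost all $\mathfrak p$, we have $|\mathfrak S_{\varphi_{\mathfrak p}}-1|\le\epsilon_{\mathfrak p}$ on $\mathcal O_{\mathfrak p}^m$, where $\epsilon_{\mathfrak p}$ is the integral of $|\mathcal I_{\mathfrak p}|$ outside $\mathcal O_{\mathfrak p}^m$. By (4.3), the sum of the $\epsilon_{\mathfrak p}$ converges.

## 5. Counting II: Summing over the units

Let $\boldsymbol\sigma$ be unobstructed. We now evaluate (2.5).

### 5.1. The free variables

Put $\mathbf U=(K\otimes\mathbb R)^J\times(\mathbf A_{\mathrm{fin}}^\times)^J$. For a finite set $S\supset S_0$, define $\Phi_s^S$ like $\Phi_s$, but without the last two conditions in (2.4) for $\mathfrak p\notin S$. This function is continuous in $(s,x,y',u)$ for $u\in\mathbf U$. Put
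$$\Psi_s^S(u)=\int_{\mathbf A^{I\setminus J}}\mathfrak S_{\Phi_s^S(\cdot,y',u)}\big(0,\mu(y',u)\big)\,dy'.$$

**Lemma 5.1.** *As $S$ increases, $\Psi^S_s(u)$ converges uniformly to a continuous compactly supported function $\Psi_s(u)$ on $\mathbb R_{>0}\times\mathbf U$. We always have $\Sigma_s(t,u)\ll|t^L|$. If $|t_0|$ and all $|t_i|$ with $i\notin J$ tend to infinity, then*
$$\Sigma_s(t,u)=|t^L|\big(\Psi_s(u/t_J)+o(1)\big),$$
*uniformly in $s$ and $u$.*

*Proof.* By (1.4), there are $O(\prod_{i\notin J}|t_i|)$ values of $y'$. By Proposition 4.1, each of them contributes $O(|t_0|^a)$. This proves the upper bound.

With $\Phi_s^S$ in place of $\Phi_s$, the functions of $x$ that occur form a compact family, so (4.1) applies uniformly. Since $t\in T(\mathbf A)$, we have $t_0^{-e}(0,\mu(y))=(0,\mu(t^{-1}y))$. Summing over $y'$ by (1.5) gives the asymptotic formula with $\Psi_s^S$.

If $\Phi^S_s\ne\Phi_s$ at some point, there is a prime $\mathfrak p\notin S$ that divides either $x$ or two coordinates of $y'$. For a given $\mathfrak p$, the argument for the upper bound then gains a factor $\mathfrak N\mathfrak p^{-a}$ or $\mathfrak N\mathfrak p^{-2}$. Hence the two sums differ by $O(|t^L|\sum_{\mathfrak p\notin S}\mathfrak N\mathfrak p^{-2})$. Since $\mathfrak S_{\varphi(\cdot/\lambda)}(z)=|\lambda|^a\mathfrak S_\varphi(\lambda^{-e}z)$, the same reasoning gives $\Psi_s^S-\Psi_s^{S'}\ll\sum_{\mathfrak p\notin S}\mathfrak N\mathfrak p^{-2}$ for $S'\supset S$. It remains to let $S$ increase. ∎

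We have $\int_0^\infty\Phi_s\,ds=(\int g)\,\phi/h$. By (4.4), it follows that $\int_0^\infty\Psi_s\,ds=(\int g)\,\Psi$, where
$$\begin{aligned}
\Psi&=|\Delta_K|^{-(n-m+|I|-|J|)/2}\prod_v\Psi_v,\\
\Psi_v(u)&=\int_{K_v^{I\setminus J}}\mathfrak S_{(\phi_v/h_v)(\cdot,y',u)}\big(0,\mu(y',u)\big)\,dy'.
\end{aligned}\tag{5.1}$$
Here $h_{\mathfrak p}$ is read as $1$ for $\mathfrak p\notin S_0$. For almost all $\mathfrak p$, we have $\Psi_{\mathfrak p}=1+O(\epsilon_{\mathfrak p}+\mathfrak N\mathfrak p^{-2})$ on $(\mathcal O_{\mathfrak p}^\times)^J$, so the product converges absolutely.

### 5.2. The boundary variables

Fix $0\le\eta_0\in C_c(\mathbb R)$ with integral $1$. For $u\in(\mathbf A^\times)^J$, put
$$\eta(u)=\prod_{v\mid\infty}\eta_v(u),\qquad\eta_v(u)=\prod_{i\in\sigma_v}\eta_0(\log|u_i|_v).$$
Let $u^\circ\in\mathbf U$ be obtained from $u$ by replacing the components $(v,i)$ with $i\in\sigma_v$ by zero. Let $\varepsilon(w)\in(\mathbf A^\times)^J$ be the element whose component $(v,i)$, for $i\in\sigma_v$, is the positive real number with $v$-adic absolute value $\exp(w_{v,i})$, and whose other components are $1$.

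The function $\Psi_s(u^\circ)\eta(u)$ has compact support in $(\mathbf A^\times)^J$. Hence
$$\Xi_s(\zeta)=\sum_{u\in(K^\times)^J}\Psi_s\big((u\zeta)^\circ\big)\,\eta(u\zeta)$$
is continuous and compactly supported on $\mathbb R_{>0}\times[\mathbb G_{\mathrm m}^J]$. Define $\Xi$ in the same way from $\Psi$. Inserting $1=\int\eta(u\varepsilon(w)/t_J)\,dw$ into (2.5), we obtain
$$N_{\boldsymbol\sigma,g}(B)=\int_{[T]}\int\Theta(t,w)\,dw\,d^\times t,\qquad\Theta(t,w)=\sum_u\Sigma_s(t,u)\,\eta\big(u\varepsilon(w)/t_J\big).\tag{5.2}$$
We attach to $(t,w)$ the point $(\log|t|,w)$ of $E$.

**Lemma 5.2.** *We have $\Theta(t,w)\ll B$. Moreover, $\Theta(t,w)$ vanishes unless $L=\log B+O(1)$, $\partial=O(1)$, and all sizes are bounded below by a constant. As all sizes tend to infinity,*
$$\Theta(t,w)=Bs\,\Xi_s\big(\varepsilon(w)/t_J\big)+o(B).$$

*Proof.* In a nonzero term, $s\asymp1$, and $u\varepsilon(w)/t_J$ lies in a fixed compact subset of $(\mathbf A^\times)^J$. There are thus $O(1)$ such terms, and the product formula gives $\partial=O(1)$. The $w_{v,i}$ are bounded below because $u/t_J$ is bounded. The other sizes are bounded below by (1.4), since $x$ and the $y_i$ are nonzero.

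Now apply Lemma 5.1 to each term. As the $w_{v,i}$ tend to infinity, the corresponding components of $u/t_J$ tend to zero, so $\Psi_s(u/t_J)=\Psi_s((u\varepsilon(w)/t_J)^\circ)+o(1)$ by uniform continuity. ∎

### 5.3. Averaging over the polytope

Choose a place $v_0\mid\infty$. For $\xi\in\operatorname{Hom}(\operatorname{Pic}X,\mathbb R)$, let $t(\xi)\in T(K_{v_0})$ be the positive real element with $\log|t(\xi)|=\xi$. Consider the homomorphism
$$\iota\colon E\to[\mathbb G_{\mathrm m}^J],\qquad\iota(\xi,w)=\varepsilon(w)/t(\xi)_J,$$
which satisfies $\log|\iota|=\partial$.

By Lemma 3.2, we may write $E=E_1\oplus\mathbb Rp_0\oplus E_2$. Here $E_1=\ker\partial\cap\ker L$, the point $p_0$ is any element of $\ker\partial$ with $L(p_0)=1$, and $\partial$ maps $E_2\subset\ker L$ isomorphically onto $\mathbb R^J$. We give $E_2$ the corresponding Lebesgue measure. The closure $\mathcal K$ of $\iota(E_1)$ is a compact group, which we equip with its Haar probability measure.

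**Proposition 5.3.** *We have $N_{\boldsymbol\sigma,g}(B)=(c_{\boldsymbol\sigma,g}(\log B)+o(1))\,B(\log B)^{b_{\boldsymbol\sigma}-1}$, where*
$$c_{\boldsymbol\sigma,g}(\vartheta)=\alpha_{\boldsymbol\sigma}\int_0^\infty\!\int_{E_2}\int_{\mathcal K}\int_{[T]^1}\Xi_s\Big(\frac{\kappa\,\iota(p_2+(\vartheta+\log s)p_0)}{t_J}\Big)\,d^\times t\,d\kappa\,dp_2\,ds.\tag{5.3}$$

*Proof.* As in the proof of Lemma 3.2, the region of $E$ described in Lemma 5.2 has diameter $O(\log B)$. Its volume is thus $O((\log B)^{b_{\boldsymbol\sigma}-1})$.

Consider the part of this region on which a given size is at most $M$. On $\ker\partial$, this size is either linearly independent of $L$ or a positive multiple of $L$, by Lemma 3.2. In the first case, the part has volume $O_M((\log B)^{b_{\boldsymbol\sigma}-2})$. In the second case, it is empty for large $B$. Letting first $B$ and then $M$ tend to infinity, we may replace $\Theta$ in (5.2) by its main term and restrict to nonnegative sizes, at the cost of $o(B(\log B)^{b_{\boldsymbol\sigma}-1})$.

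Write a point of $E$ as $p_1+\log(Bs)p_0+p_2$, so that the measure becomes $dp_1\,(ds/s)\,dp_2$. On the support of the main term, $p_2$ and $\log s$ are bounded. With the same error, we may therefore let $p_1$ range over $(\log B)(\mathcal P-p_0)$, which has volume $\alpha_{\boldsymbol\sigma}(\log B)^{b_{\boldsymbol\sigma}-1}$.

The image under $\iota$ of the normalized measure on this polytope converges weakly to the Haar measure of $\mathcal K$. Indeed, a nontrivial character of $\mathcal K$ pulls back to a nontrivial character of $E_1$, whose mean over the expanding polytope tends to zero. The convergence is uniform on compact families of continuous functions. Our integrands form such a family because $\iota(\mathbb Rp_0)$ is relatively compact. This proves the proposition. ∎

### 5.4. Completion of the proofs

*Proof of Theorem 1.1.* Here $V_0=U$. Lemma 3.1 gives the first two assertions, and shows that obstructed faces contribute finitely many points. The function (5.3) depends continuously on $\iota(\vartheta p_0)\in[\mathbb G_{\mathrm m}^J]^1$, so it is almost periodic. Summing over the maximal faces proves (1).

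In the situation of (2), choose $v_0$ with $Z_J(K_{v_0})\ne\emptyset$. Then $\sigma_{v_0}=J$ for every maximal face. Take for $p_0$ the point with $\xi(\ell)=1/a$, $w_{v_0,j}=d_j/a$, and all other $w_{v,j}$ equal to zero. Then $\iota$ is trivial on $\mathbb Rp_0$. Hence $c_{\boldsymbol\sigma,g}=c_{\boldsymbol\sigma}\int g$, where
$$c_{\boldsymbol\sigma}=\alpha_{\boldsymbol\sigma}\int_{E_2}\int_{\mathcal K}\int_{[T]^1}\Xi\big(\kappa\,\iota(p_2)/t_J\big)\,d^\times t\,d\kappa\,dp_2.\tag{5.4}$$
Approximating the indicator function of $(1/2,1]$ by functions $g$ and summing over dyadic intervals proves (2), with $c$ the sum of the $c_{\boldsymbol\sigma}$ for which $b_{\boldsymbol\sigma}=b$.

In the situation of (3), the only maximal face is $(J,\dots,J)$, which gives the value of $b$. Let $z=(x,u)\in\mathcal T(K)$ lie above the given integral point. By (2.3), there is a $t\in T(\mathbf A)$ with $\phi_{\mathfrak p}(t^{-1}z)>0$ for all $\mathfrak p$. Since $f$ is a submersion at every nonzero multiple of $x$, we get $\Psi_{\mathfrak p}(u/t_J)>0$. Likewise, $\Psi_v(0)>0$ for $v\mid\infty$, because $f$ is a submersion above $Z_J(K_v)$. As (5.1) converges absolutely, $\Xi(\varepsilon(w)/t_J)>0$ for a suitable $w$. The integrand in (5.4) is thus continuous, nonnegative and not identically zero, so $c>0$. ∎

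For Theorem 1.2, we first identify the local factors.

**Lemma 5.4.** *Assume (1.2), and put $k=\operatorname{rk}\operatorname{Pic}U$. For all primes $\mathfrak p$ and all $v\mid\infty$, we have*
$$\int\Psi_{\mathfrak p}\,d^\times u=\Big(1-\frac1{\mathfrak N\mathfrak p}\Big)^k\tau_{\mathfrak p}(\mathcal U(\mathcal O_{\mathfrak p})),\qquad\int\Psi_v(u^\circ)\eta_v(u)\,d^\times u=\tau_{\sigma_v,v}(Z_{\sigma_v}(K_v)).$$

*Proof.* By generic smoothness of $G\colon\hat Y\to\mathbb A^r$, and since $\mu$ is dominant, $(0,\mu(y))$ is a regular value of $f$ for almost all $y$. At a regular value, the local density is the integral over the fiber against $|dx/df|_v$. Thus, at every place, $\Psi_v(u)\prod_{i\in J}|u_i|_v^{-1}\,du$ is the pushforward of $\phi_v|\omega|_v/h_v$.

At a prime $\mathfrak p$, the latter measure has mass $(1-\mathfrak N\mathfrak p^{-1})^{k+|J|}\tau_{\mathfrak p}(\mathcal U(\mathcal O_{\mathfrak p}))$, by (2.2) and (2.3). Passing to $d^\times u$ divides this by $(1-\mathfrak N\mathfrak p^{-1})^{|J|}$.

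At $v\mid\infty$, the continuity of $\Psi_v$ shows that our integral is the limit of
$$\int_{\mathcal T(K_v)}\phi_v\prod_{i\in\sigma_v}\eta_0(w_i+\log|y_i|_v)\,\frac{|\omega|_v}{h_v}$$
as all $w_i$ tend to infinity. On each local section of the torsor, $y_i$ is a local equation of $A_i$. Moreover, $\int\eta_0(\log|z|_v)\,d^\times z=c_v$. By (2.2), (2.3) and the definition of the residue measure, the limit is $\int\theta_v\,d\tau_{\sigma_v,v}$. Finally, $\theta_v=1$ on $Z_{\sigma_v}(K_v)$. ∎

*Proof of Theorem 1.2.* The first assertion follows from Lemma 3.1. Let $\boldsymbol\sigma$ be unobstructed. By (1.2), we have $T\cong\mathbb G_{\mathrm m}^J\times\mathbb G_{\mathrm m}^k$, with $t_J$ as the first projection. The integrals over $E_2$ and $[T]^1$ in (5.3) thus combine to $(\rho_K|\Delta_K|^{1/2})^k$ times the integral over $[\mathbb G_{\mathrm m}^J]$, which is invariant under translations. Therefore,
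$$c_{\boldsymbol\sigma,g}=\Big(\int g\Big)\,\alpha_{\boldsymbol\sigma}\big(\rho_K|\Delta_K|^{1/2}\big)^k\int_{(\mathbf A^\times)^J}\Psi(u^\circ)\eta(u)\,d^\times u.$$
We have $n-m+|I|-|J|=\dim X+k$. By (5.1) and Lemmas 3.2 and 5.4, the right-hand side is $\int g$ times the contribution of $\boldsymbol\sigma$ to $c_\infty c_{\mathrm{fin}}$.

Let $V\subset V_0$ be a nonempty open subset that avoids the points of Lemma 3.1 for all obstructed faces. Its complement is negligible for the remaining faces. Indeed, for a fixed prime $\mathfrak p$, the set $\mathcal U(\mathcal O_{\mathfrak p})\setminus V(K_{\mathfrak p})$ has compact open neighborhoods of arbitrarily small measure, and the computation above applies with such a neighborhood in place of $\mathcal U(\mathcal O_{\mathfrak p})$.

Summing over the faces and removing the weight $g$ as before gives the asymptotic formula. The constant $c_\infty$ is positive by Lemma 3.2. The product defining $c_{\mathrm{fin}}$ converges absolutely by Lemma 5.4 and the estimate following (5.1), so it is positive precisely when all its factors are. ∎

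### 5.5. An oscillating example

Let $K$ be real quadratic, with archimedean places $v_1,v_2$, and let $X=Y=\mathbb P^{n-1}$. Let $D=C$ be defined by two integral quadratic forms. Assume that $G_1$ is indefinite at $v_1$ and positive definite at $v_2$, that the reverse holds for $G_2$, and that $G_1=G_2=1$ at some point of $\mathcal O_K^n$ where their gradients are independent. Let $\mathcal U$ be the complement of $G_1G_2=0$ in $\mathbb P^{n-1}_{\mathcal O_K}$. The only maximal face is $(\{1\},\{2\})$, and $b=1$.

For $0\le g\ne0$, the function $c_g$ is not identically zero. This follows as in the proof of Theorem 1.1(3), where we now also choose the archimedean components of $t_0$ so that $\Psi_{v_1}(0,t_0^{-2})$ and $\Psi_{v_2}(t_0^{-2},0)$ are positive. Hence $N_U(B)/B$ is bounded and does not tend to zero.

Now take the standard metric at all primes, together with $h_{v_1}=|G_2|_{v_1}^{a/2}$ and $h_{v_2}=|G_1|_{v_2}^{a/2}$. By the product formula, an integral point has height $|G_2(x)/G_1(x)|_{v_1}^{a/2}$, and $G_2(x)/G_1(x)$ is a unit. All heights thus lie in one geometric progression, so $N_U(B)/B$ has no limit. The hypothesis in Theorem 1.1(2) therefore cannot be dropped.
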